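\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Trianalytic tori]{Trianalytic tori in hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hyperk\"ahler manifold, and $A$ a compact trianalytic torus in $X$.
First, we prove that if the normal bundle of $A$ is flat, then $X$ locally splits off a flat factor. Consequently, the second Chern class of a very general compact irreducible hyperk\"ahler manifold is strictly positive on every positive-dimensional subvariety.
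Second, we prove that in such a manifold with $b_2\ge 7$, the normal holonomy of a torus has a simple factor of rank at least two. This excludes tori of codimension two, and all tori when $\dim X\le 6$. Tori with larger normal holonomy are not excluded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All manifolds are connected, and dimensions are complex unless stated otherwise.
A subvariety of a hyperk\"ahler manifold $(X,g,I,J,K)$ is \textit{trianalytic} if it is complex analytic for each of $I$, $J$ and $K$.
A compact hyperk\"ahler manifold of dimension $2n$ is \textit{irreducible} if its holonomy group is $\mathrm{Sp}(n)$.
By the work of Verbitsky, all subvarieties of a very general deformation of such a manifold are trianalytic, and their normalizations are smooth and hyperk\"ahler (cf.~\cite{Ver95} and \cite{Ver99}).
Up to a finite \'etale cover, these normalizations are therefore products of irreducible hyperk\"ahler manifolds and tori (cf.~\cite{Bea83}).
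It is not known whether a torus can really occur.

\begin{question}(cf.~\cite{SV15} and \cite{Kur16})\label{ques_tori}
Can a very general compact irreducible hyperk\"ahler manifold receive a non-constant holomorphic map from a complex torus?
\end{question}

The tori in Question \ref{ques_tori} are called \textit{absolutely trianalytic}.
Verbitsky excluded them for deformations of Hilbert schemes of K3 surfaces (cf.~\cite{Ver98}), and Kurnosov did so for deformations of generalized Kummer varieties (cf.~\cite{Kur16}).
Both proofs use the explicit construction of the manifold.
For an arbitrary deformation type, Soldatenkov and Verbitsky showed by means of Clifford modules that such a torus has dimension at least $2^{r-1}$ when $b_2(X)\ge 2r+1$, and they applied this method to O'Grady's examples (cf.~\cite{SV15}).

In this paper, we look for obstructions in the normal bundle rather than in the cohomology of the torus.
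\textbf{We do not answer Question \ref{ques_tori} in full.}
We settle the case of a flat normal bundle for all deformation types. For $b_2\ge7$, we also settle the cases of abelian normal holonomy and of codimension two.

By a \textit{hyperk\"ahler torus} in $X$, we mean a compact flat hyperk\"ahler torus $A$ of positive dimension, with an isometric immersion $f:A\to X$ which is holomorphic for $I$, $J$ and $K$.
Even when its normal bundle $N$ is trivial, it is not clear that $A$ moves, since the obstruction space $H^1(A,N)$ is then non-zero.
Our first result is a splitting theorem which covers this case. It assumes neither compactness nor completeness of $X$.

\begin{theorem}\label{thm_split}
Let $X$ be a hyperk\"ahler manifold, and $f:A\to X$ a hyperk\"ahler torus of dimension $2k$ with flat normal connection.
Then for every $a\in A$, the restricted holonomy group of $X$ at $f(a)$ fixes each vector of $df(T_aA)$.
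In particular, $X$ is locally isometric to the product of the flat space $\mathbb{H}^k$ and a hyperk\"ahler manifold.
\end{theorem}

The Kobayashi--L\"ubke inequality shows that $c_2(X)$ is non-negative on trianalytic subvarieties. Theorem \ref{thm_split} rules out equality.

\begin{theorem}\label{thm_c2}
Let $X$ be a compact irreducible hyperk\"ahler manifold with K\"ahler form $\omega$, and $Z\subseteq X$ an irreducible trianalytic subvariety of dimension $d>0$.
Then
$$\int_Z c_2(X)\wedge\omega^{d-2}>0.$$
If $X$ is very general, this holds for every positive-dimensional irreducible subvariety and every K\"ahler class.
\end{theorem}

Next, we allow the normal bundle to be curved.
The \textit{normal holonomy algebra} of $f$ is the Lie algebra of the restricted holonomy group of the normal connection.
We say that $A$ \textit{has a two-dimensional quotient} if it contains a trianalytic subtorus of codimension two (possibly a point).

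\begin{theorem}\label{thm_holonomy}
Let $X$ be a hyperk\"ahler manifold whose restricted holonomy group fixes no non-zero vector, and $f:A\to X$ a hyperk\"ahler torus without two-dimensional quotients.
Then the normal holonomy algebra has a simple ideal of rank at least two.
In particular, $\dim X-\dim A\ge 4$, and the normal bundle does not become a direct sum of holomorphic line bundles on any finite \'etale cover of $A$.
\end{theorem}

For the tori in Question \ref{ques_tori}, the condition on quotients is automatic once $b_2(X)\ge 7$ (cf.~Lemma \ref{lem_no_quotient}).

\begin{corollary}\label{cor_general}
Let $X$ be a very general compact irreducible hyperk\"ahler manifold with $b_2(X)\ge 7$.
\begin{enumerate}
\item The image of a non-constant holomorphic map from a complex torus to $X$ is the image of a hyperk\"ahler torus satisfying the conclusions of Theorem \ref{thm_holonomy}. Its dimension and its codimension are both at least four.
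\item If $\dim X\le 6$, then there is no such map, and the normalization of every irreducible subvariety of $X$ has finite fundamental group.
\end{enumerate}
\end{corollary}

The proofs use the description of the curvature of $X$ as a quartic form (cf.~\cite{Sal82}).
Contracting this form with a vector tangent to $A$ gives a cubic form.
We show that a parallel cubic form of this kind must vanish, by combining a Bochner formula with an algebraic lemma.
The Bochner formula (Lemma \ref{lem_bochner}) is a pointwise version of the Jacobi identity of Rozansky--Witten and Kapranov (cf.~\cite{RW97} and \cite{Kap99}).
The algebraic lemma (Lemma \ref{lem_cubic}) starts by maximizing a cubic form on the unit sphere, a device familiar from submanifold geometry (cf.~\cite{Eji82}).

\section{Preliminaries}\label{sec_pre}
We first fix the conventions for the curvature.

\begin{notation}\label{not_curv}
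\begin{enumerate}
\item Let $(X,g,I,J,K)$ be a hyperk\"ahler manifold, with Levi-Civita connection $\nabla$ and curvature $R(u,v)=\nabla^2_{u,v}-\nabla^2_{v,u}$. All tensors are extended $\mathbb{C}$-linearly. In an iterated covariant derivative, the leftmost argument is the outermost derivative.
\item Let $T$ be the $(1,0)$-tangent bundle for $I$. The operator $J$ exchanges $T$ and $\overline{T}$. For $a,b\in T$, put
$$\sigma(a,b):=g(Ja,b),\qquad \langle a,b\rangle:=g(a,\bar b),\qquad a^*:=J\bar a.$$
Then $\sigma$ is a symplectic form, $a\mapsto a^*$ is an antilinear isometry, $a^{**}=-a$, and $\sigma(a,b^*)=\langle a,b\rangle$. In particular, $a^*\perp a$.
\item For $a,b,c,d\in T$, put $\Psi(a,b,c,d):=\sigma(R(a,Jb)c,d)$.
\end{enumerate}
\end{notation}

Since $R$ is of type $(1,1)$, the tensor $\Psi$ determines $R$.
It is symmetric in $c,d$ because $R(a,Jb)$ preserves $\sigma$.
It is symmetric in $a,c$ by the first Bianchi identity, and under $(a,b)\leftrightarrow(c,d)$ by the pair symmetry of $R$.
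Hence $\Psi$ is totally symmetric.
The reality of $R$ gives
\begin{equation}\label{eq_real}
\Psi(a^*,b^*,c^*,d^*)=\overline{\Psi(a,b,c,d)}.
\end{equation}
By the second Bianchi identity, $(\nabla_aR)(b,Jc)$ is symmetric in $a,b$, and $(\nabla_{Ja}R)(b,Jc)$ is symmetric in $a,c$. Therefore,
\begin{equation}\label{eq_bianchi}
(\nabla_a\Psi)(b,c,d,e)\ \text{ and }\ (\nabla_{Ja}\Psi)(b,c,d,e)\ \text{ are symmetric in } a,b,c,d,e\in T.
\end{equation}

For a symmetric trilinear form $c$ on a fibre of $T$, we write $c(a,b)$ for the linear form $c(a,b,\cdot)$, and we give linear forms the dual Hermitian product.
We set
$$Q_c(x):=\langle c(x,x),c(x^*,x^*)\rangle ,$$
which is a holomorphic quartic polynomial in $x$.
For $t\in T$, we put $c_t:=\Psi(t,\cdot,\cdot,\cdot)$.

\begin{lemma}\label{lem_bochner}
Let $t,x\in T$ be vectors at the same point, and $s:=t^*$. Then
$$(\nabla^2_{\bar t,t}\Psi+\nabla^2_{\bar s,s}\Psi)(x,x,x,x)=-6\,\sigma(R(x,Jt)x,R(x,Js)x)=-6\,Q_{c_t}(x).$$
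\end{lemma}

\begin{proof}
First let $s\in T$ be arbitrary. By (\ref{eq_bianchi}) and the Ricci identity,
\begin{align*}
(\nabla^2_{Js,t}\Psi)(x,x,x,x)&=(\nabla^2_{Js,x}\Psi)(t,x,x,x)\\
&=(\nabla^2_{x,Js}\Psi)(t,x,x,x)+\Psi(R(x,Js)t,x,x,x)\\
&\qquad+3\Psi(t,x,x,R(x,Js)x).
\end{align*}
The first two terms on the right are symmetric in $s,t$.
The third equals $3\sigma(R(x,Jt)x,R(x,Js)x)$, which is antisymmetric in $s,t$. Thus
$$(\nabla^2_{Js,t}\Psi-\nabla^2_{Jt,s}\Psi)(x,x,x,x)=6\,\sigma(R(x,Jt)x,R(x,Js)x).$$
For $s=t^*$, we have $Js=-\bar t$ and $Jt=\bar s$, and the first equality follows.

Write $\gamma(x):=R(x,Jt)x$, so that $\sigma(\gamma(x),\cdot)=c_t(x,x)$.
By (\ref{eq_real}), $c_s(a,b,y)=-\overline{c_t(a^*,b^*,y^*)}$. Hence
$$\sigma(\gamma(x),R(x,Js)x)=-c_s(x,x,\gamma(x))=\overline{\sigma(\gamma(x^*),\gamma(x)^*)}=\langle\gamma(x),\gamma(x^*)\rangle .$$
This equals $Q_{c_t}(x)$, since $\sigma$ identifies $T$ isometrically with its dual.
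\end{proof}

The next lemma is the only place where positivity enters pointwise.

\begin{lemma}\label{lem_cubic}
Let $c$ be a symmetric trilinear form on a fibre of $T$. If $Q_c=0$, then $c=0$.
\end{lemma}

\begin{proof}
Assume that $c\neq0$.
After scaling, the maximum of $|c(x,x,x)|$ on the unit sphere is $1$, and it is attained at a vector $v$ with $c(v,v,v)=1$.
For a unit vector $w\perp v$ and $z\in\mathbb{C}$, we have
$$|1+3z\,c(v,v,w)+3z^2c(v,w,w)+z^3c(w,w,w)|\le(1+|z|^2)^{3/2}.$$
Letting $z\to0$, we get $c(v,v,w)=0$ and $|c(v,w,w)|\le\frac12$.
Polarization and the parallelogram law give $|c(v,w,w')|\le\frac12$ for all unit vectors $w,w'\perp v$. Therefore,
\begin{equation}\label{eq_max}
c(v,v)=\langle\cdot,v\rangle,\qquad |c(v,w)|\le\tfrac12|w|\quad\text{for all } w\perp v.
\end{equation}
In particular, $\langle c(v,v),\ell\rangle=\overline{\ell(v)}$ for every linear form $\ell$.

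Put $\alpha:=c(v,v^*)$ and $\beta:=c(v^*,v^*)$.
The equation $Q_c(v)=0$ says that $\alpha(v^*)=\beta(v)=0$.
The coefficient of $z$ in $Q_c(v+zw)$ gives
$$\langle c(v,w),\beta\rangle+\overline{\alpha(w^*)}=0.$$
By (\ref{eq_max}), $|\alpha(w^*)|\le\frac12|w||\beta|$ for $w\perp v$.
These vectors $w^*$ fill the orthogonal complement of $v^*$. Hence $|\alpha|\le\frac12|\beta|$.

Finally, take $x=v+zv^*$, so that $x^*=v^*-\bar zv$. Then
$$Q_c(x)=\langle c(v,v)+2z\alpha+z^2\beta,\ \beta-2\bar z\alpha+\bar z^2c(v,v)\rangle .$$
The coefficient of $z^2$ is $1-4|\alpha|^2+|\beta|^2\ge1$, which contradicts $Q_c=0$.
\end{proof}

We also need the following known facts.

\begin{theorem}(\cite{Ver99})\label{thm_ver}
Let $Z$ be a trianalytic subvariety of a hyperk\"ahler manifold $X$.
Then its normalization $Y$ is smooth and hyperk\"ahler, and $Y\to X$ is an isometric immersion which is holomorphic for $I$, $J$ and $K$.
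\end{theorem}

\begin{remark}\label{rem_basic}
Let $f:Y\to X$ be any isometric immersion of hyperk\"ahler manifolds which is holomorphic for $I$, $J$ and $K$.
\begin{enumerate}
\item The second fundamental form $B$ is bilinear for both $I$ and $J$, so $IJB(u,v)=B(Iu,Jv)=JIB(u,v)$. Thus $f$ is totally geodesic, and $f^*T=T_Y\oplus N$ is a parallel decomposition.
\item The curvature of $f^*T$ is a two-form invariant under $I$, $J$ and $K$. Such a form is primitive of type $(1,1)$. Hence $f^*T$ and $N$ are Hermitian--Einstein with zero mean curvature.
\item An Einstein metric is real analytic in suitable coordinates (cf.~\cite{DK81}). Hence the holonomy algebra of $X$ at a point is spanned by the endomorphisms $(\nabla^jR)(y_1,\dots,y_j;y,z)$ at that point, where $j\ge0$ (cf.~\cite[Chapter II, Theorem 10.8 and Chapter III, Theorem 9.2]{KN63}).
\end{enumerate}
\end{remark}

\section{Reduction to a parallel cubic form}\label{sec_reduction}
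The notation below is used in the rest of the paper.

\begin{notation}\label{not_torus}
Let $f:A=V/\Gamma\to X$ be a hyperk\"ahler torus, and $D$ the connection induced by $\nabla$ on pulled-back tensor bundles.
We regard the elements of $V_{\mathbb{C}}=V^{1,0}\oplus JV^{1,0}$ both as constant vector fields on $A$ and, through $df$, as sections of $f^*(T\oplus\overline T)$.
These sections are parallel by Remark \ref{rem_basic} (1).
Thus $D_uD_v(f^*P)=f^*(\nabla^2_{u,v}P)$ for $u,v\in V_{\mathbb{C}}$ and every tensor $P$ on $X$.
For $t\in V^{1,0}$, the cubic form $c_t$ is a section of $W:=\mathrm{Sym}^3(f^*T)^\vee$.
\end{notation}

Theorems \ref{thm_split} and \ref{thm_holonomy} both rest on the following criterion.

\begin{proposition}\label{prop_parallel}
Suppose that $c_t$ is parallel for every $t\in V^{1,0}$.
Then the restricted holonomy group of $X$ at any point $f(a)$ fixes every vector of $df(T_aA)$.
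\end{proposition}

\begin{proof}
We prove the following statement by induction on $m\ge0$.

\smallskip
\noindent
$(S_m)$ \textit{Along $f$, each tensor $\nabla^j\Psi$ with $j\le m$ vanishes as soon as one of its arguments lies in $V_{\mathbb{C}}$.}
\smallskip

Since $V_{\mathbb{C}}$ is stable under $I$ and $J$, the statement $(S_m)$ implies the same property for the covariant tensors $\nabla^jR$ with $j\le m$.
Throughout the proof, $t\in V^{1,0}$ and $s:=t^*$.

The quartic form $Q:=Q_{c_t}$ is parallel by assumption.
By Lemma \ref{lem_bochner}, $-6Q=(D_{\bar t}D_t+D_{\bar s}D_s)f^*\Psi$.
We take the Hermitian product with $Q$ and integrate by parts on $A$, which gives $\int_A|Q|^2=0$.
Then $c_t=0$ by Lemma \ref{lem_cubic}. This is $(S_0)$.

Now assume $(S_m)$.
By the Ricci identity, permuting the derivative arguments of $\nabla^l\Psi$ changes its value by a sum of contractions of tensors $\nabla^iR\otimes\nabla^j\Psi$ with $i+j=l-2$.
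Every argument of $\nabla^l\Psi$ occurs as an argument of one of the two factors.
So $(S_m)$ has the following consequence.

\smallskip
\noindent
$(\dag)$ \textit{If $l\le m+2$ and some argument of $\nabla^l\Psi$ lies in $V_{\mathbb{C}}$, then along $f$ the derivative arguments may be permuted freely.}
\smallskip

The first equality of Lemma \ref{lem_bochner} is an identity of tensors on $X$, whose coefficients are parallel. Hence it can be differentiated $m$ times. This expresses
$$\nabla^{m+2}\Psi(y_1,\dots,y_m,\bar t,t;\,\cdot\,)+\nabla^{m+2}\Psi(y_1,\dots,y_m,\bar s,s;\,\cdot\,)$$
as a sum of contractions of tensors $\nabla^iR\otimes\nabla^jR$ with $i+j=m$, each of which has $Jt$ among its arguments.
They all vanish along $f$ by $(S_m)$.
Put $\phi:=f^*\nabla^m\Psi$. Applying $(\dag)$, we obtain
$$(D_{\bar t}D_t+D_{\bar s}D_s)\phi=0=(D_tD_{\bar t}+D_sD_{\bar s})\phi .$$
Pairing with $\phi$ and integrating over $A$, we find $D_t\phi=D_{\bar t}\phi=0$.

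So $\nabla^{m+1}\Psi$ vanishes when its first derivative argument lies in $V_{\mathbb{C}}$.
By $(\dag)$, the same holds for every derivative argument.
Suppose instead that $t$ is one of the last four arguments.
We may assume that the innermost derivative argument is $a$ or $Ja$, with $a\in T$.
By (\ref{eq_bianchi}), differentiated $m$ times, we can exchange $a$ and $t$.
The innermost derivative argument becomes $t$ or $Jt$, so the value is again zero.
This proves $(S_{m+1})$.

Thus all the endomorphisms $(\nabla^jR)(y_1,\dots,y_j;y,z)$ at $f(a)$ annihilate $df(T_aA)$.
We conclude by Remark \ref{rem_basic} (3).
\end{proof}

To verify the hypothesis of Proposition \ref{prop_parallel}, we view the forms $c_t$ as the components of a Dolbeault class.

\begin{lemma}\label{lem_harmonic}
The $W$-valued $(0,1)$-form $\theta$ on $A$ defined by $\theta(Jt):=c_t$ is harmonic.
\end{lemma}

\begin{proof}
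By (\ref{eq_bianchi}), we have $D_{Js}c_t=D_{Jt}c_s$ and $D_sc_t=D_tc_s$ for $s,t\in V^{1,0}$.
The first equation says that $\bar\partial\theta=0$.
Choose a unitary basis $e_1,e_1^*,\dots,e_k,e_k^*$ of $V^{1,0}$.
Since $\overline{e_i}=-Je_i^*$ and $\overline{e_i^*}=Je_i$, the second equation gives
$$\sum_i\bigl(D_{e_i}\theta(\overline{e_i})+D_{e_i^*}\theta(\overline{e_i^*})\bigr)=\sum_i\bigl(-D_{e_i}c_{e_i^*}+D_{e_i^*}c_{e_i}\bigr)=0 .$$
That is, $\bar\partial^*\theta=0$.
\end{proof}

\section{Proof of Theorems \ref{thm_split} and \ref{thm_c2}}

\begin{proof}[Proof of Theorem \ref{thm_split}]
Both $T_A$ and $N$ are flat, so $W$ is a flat unitary bundle.
On a flat torus, the Laplacian on forms with values in such a bundle is a positive multiple of $D^*D$.
Hence the harmonic form $\theta$ of Lemma \ref{lem_harmonic} is parallel, and Proposition \ref{prop_parallel} applies.
The last assertion is the local de Rham decomposition.
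\end{proof}

Let $X$ be compact and irreducible, with Beauville--Bogomolov form $q$.
We call $X$ \textit{very general} if, for every $m$, all rational sub-Hodge structures of $\mathrm{Sym}^mH^2(X,\mathbb{Q})$ are stable under $\mathrm{SO}(q)$.
This holds outside a countable union of proper closed real analytic subsets of the Kuranishi space.
Indeed, by the local Torelli theorem (cf.~\cite{Bea83}), the circles which define the Hodge structures of the small deformations generate a Zariski dense subgroup of $\mathrm{SO}(q)$.

Every irreducible subvariety $Z$ of a very general $X$ is trianalytic for every hyperk\"ahler metric on $X$ (cf.~\cite{Ver95} and \cite{SV15}).
We recall the reason.
If $d=\dim Z$, then the polynomial $\alpha\mapsto\int_Z\alpha^d$ on $H^2(X)$ is a rational Hodge tensor, and hence is $\mathrm{SO}(q)$-invariant.
So it takes the same value on the three K\"ahler forms, and equality holds in Wirtinger's inequality for $J$ and for $K$.

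\begin{proof}[Proof of Theorem \ref{thm_c2}]
Let $f:Y\to X$ be given by the normalization of $Z$ (cf.~Theorem \ref{thm_ver}).
The bundle $f^*T$ is Hermitian--Einstein with vanishing first Chern form.
By the Kobayashi--L\"ubke inequality (cf.~\cite[Chapter IV, \S4]{Kob87}), the integral in the theorem is non-negative, and it is zero only if $f^*T$ is flat.

Assume that it is zero.
By Remark \ref{rem_basic} (1), both $Y$ and its normal bundle are flat.
By Bieberbach's theorem, a finite \'etale cover of $Y$ is a hyperk\"ahler torus in $X$ with flat normal connection.
Since $\mathrm{Sp}(n)$ fixes no non-zero vector, this contradicts Theorem \ref{thm_split}.
The last assertion follows from the preceding paragraph.
\end{proof}

\section{Further restrictions, Proof of Theorem \ref{thm_holonomy} and Corollary \ref{cor_general}}

We keep Notation \ref{not_torus}.
Let $\mathfrak h$ be the normal holonomy algebra, which is also the holonomy algebra of $f^*T$.
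Being a subalgebra of a compact Lie algebra, it is the sum of its centre and of compact simple ideals.

The torus $A$ has a two-dimensional quotient if and only if $V$ contains a $\Gamma$-rational quaternionic subspace of quaternionic codimension one.
Neither this condition nor $\mathfrak h$ changes when $A$ is replaced by a finite \'etale cover.

\begin{proposition}\label{prop_abelian}
Suppose that $\mathfrak h$ is abelian and that $A$ has no two-dimensional quotient.
Then $c_t$ is parallel for every $t\in V^{1,0}$.
\end{proposition}

\begin{proof}
The holonomy group of $f^*T$ is an extension of a quotient of $\Gamma$ by the abelian restricted holonomy group.
So its closure $G$ is a compact solvable Lie group, and the identity component $G^\circ$ is a compact torus.
After passing to the cover defined by the kernel of $\Gamma\to G/G^\circ$, the holonomy is diagonalizable.
Then $f^*T$, and hence $W$, is an orthogonal sum of parallel line subbundles.

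Let $P$ be one of the summands of $W$, and $\theta_P$ the corresponding component of $\theta$. It is harmonic by Lemma \ref{lem_harmonic}.
The curvature form $\rho$ of $P$ is closed and invariant under $I$, $J$ and $K$.
Being primitive of type $(1,1)$, it is harmonic, and hence constant.
Its kernel is a quaternionic subspace of $V$, which is rational because $\frac{i}{2\pi}\rho$ is integral.
Let $l$ be the quaternionic codimension of this kernel. By assumption, $l\neq1$.

If $l=0$, then $P$ is flat and $\theta_P$ is parallel, as in the proof of Theorem \ref{thm_split}.
Suppose that $l\ge2$.
Since $\rho(t^*,\overline{t^*})=\rho(J\bar t,Jt)=-\rho(t,\bar t)$, the Hermitian form of $P$ has $l$ positive and $l$ negative eigenvalues.
By the vanishing theorem of Mumford and Kempf, a line bundle on a complex torus has no cohomology in degrees below the number of its negative eigenvalues (cf.~\cite[\S3.4]{BL04}).
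Hence $H^1(A,P)=0$ and $\theta_P=0$.
Thus $\theta$ is parallel.
\end{proof}

\begin{proposition}\label{prop_su2}
If $\mathfrak h$ has an ideal isomorphic to $\mathfrak{su}(2)$, then $A$ has a two-dimensional quotient.
\end{proposition}

\begin{proof}
After a finite \'etale cover, the holonomy group preserves this ideal.
The ideal then defines a parallel bundle $\mathscr{E}$ of Lie algebras on $A$, of real rank three, with a parallel invariant metric $(\cdot,\cdot)$.
Let $F$ be the component in $\mathscr{E}$ of the curvature of $f^*T$.
It is invariant under $I$, $J$ and $K$, it satisfies the Bianchi identity, and the curvature of $\mathscr{E}$ is $\mathrm{ad}\,F$.
The holonomy algebra of $\mathscr{E}$ is $\mathfrak{su}(2)$ in its adjoint representation.
So $F\neq0$, and $\mathscr{E}$ has no non-zero parallel section.

Let $\mathcal S$ be the real span of the two-forms $\ell(F_a)$ on $V$, where $a\in A$ and $\ell\in\mathscr{E}_a^\vee$.
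Using the metric, we view the elements of $\mathcal S$ as skew $\mathbb{H}$-linear endomorphisms of the left $\mathbb{H}$-module $V$.

\begin{claim}\label{claim_line}
For every $v\in V$, the set $\mathcal Sv$ is contained in a quaternionic line.
\end{claim}

\noindent
\textbf{Proof of Claim \ref{claim_line}.}
For $t\in V^{1,0}$, put $\beta_t:=F(t,\cdot)$. This is a $\bar\partial$-closed $(0,1)$-form with values in $\mathscr{E}_{\mathbb{C}}$.
Commuting $\bar\partial$ with $D_t$, we get
$$\bar\partial(D_t\beta_t)=-[\beta_t\wedge\beta_t].$$
Hence, for $s,t\in V^{1,0}$, the scalar $(0,4)$-form $([\beta_t\wedge\beta_t]\wedge[\beta_s\wedge\beta_s])$ is $\bar\partial$-exact.
In an orthonormal frame of $\mathscr{E}$, the bracket is a multiple of the cross product. So this form is a non-zero constant multiple of
$$\sum_{i,j}\beta_t^i\wedge\beta_t^j\wedge\beta_s^i\wedge\beta_s^j=-p\wedge p,\qquad p:=\sum_i\beta^i_t\wedge\beta^i_s .$$
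The class of the $\bar\partial$-closed form $p$ in $H^2(A,\mathcal O_A)$ is represented by its average $p_0$ under translations.
Since $H^*(A,\mathcal O_A)$ is the algebra of constant forms, $p_0\wedge p_0=0$.
Thus the kernel of $p_0$ has codimension at most two in $V^{0,1}$.

Now let $t$ be the $(1,0)$-part of $v$, and $s:=t^*$.
The form $\Phi(a,b):=F(a,Jb)$ on $V^{1,0}$ is symmetric, and $\Phi(a^*,b^*)=\overline{\Phi(a,b)}$.
For $y\in V^{1,0}$, we therefore have
$$p(Jy,Jy^*)=(\Phi(t,y),\Phi(t^*,y^*))-(\Phi(t,y^*),\Phi(t^*,y))=|\Phi(t,y)|^2+|\Phi(t^*,y)|^2 .$$
If $Jy$ lies in the kernel of $p_0$, it follows that $F(t,Jy)=F(t^*,Jy)=0$ everywhere on $A$.
Also, $F(Jt,Jy)=F(Jt^*,Jy)=0$ for reasons of type.
The vectors $t,t^*,Jt,Jt^*$ span the complexification of $\mathbb{H}v$.
So the quaternionic subspace
$$\{u\in V\mid F(\mathbb{H}v,u)=0 \text{ on } A\}$$
has quaternionic codimension at most one.
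It is the orthogonal complement of the $\mathbb{H}$-span of $\mathcal Sv$, and the claim follows.

\medskip
We now distinguish two cases.

\smallskip\noindent
\textbf{Case (1). Some $\eta\in\mathcal S$ has quaternionic rank at least two.}
Let $\eta'\in\mathcal S$.
By Claim \ref{claim_line}, for $v\notin\ker\eta$ we can write $\eta'v=\lambda(v)\eta v$ with $\lambda(v)\in\mathbb{H}$.
If $\eta v$ and $\eta w$ are independent over $\mathbb{H}$, additivity gives $\lambda(v)=\lambda(v+w)=\lambda(w)$.
If they are dependent, we compare both with a third vector.
Hence $\lambda$ is constant.
By the $\mathbb{H}$-linearity of $\eta$ and $\eta'$, it commutes with every quaternion, and so it is real.
Thus $\mathcal S=\mathbb{R}\eta$, and $F=\eta\otimes\xi$ for a non-zero section $\xi$ of $\mathscr{E}$.
The Bianchi identity reads $\eta\wedge D\xi=0$.
As the real rank of $\eta$ is at least four, we get $D\xi=0$.
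This is impossible, so Case (1) does not occur.

\smallskip\noindent
\textbf{Case (2). Every element of $\mathcal S$ has quaternionic rank at most one.}
The image of a skew endomorphism is the orthogonal complement of its kernel.
So two elements of rank one with different kernels also have different images, and their sum has rank two.
Hence all non-zero elements of $\mathcal S$ have the same kernel $V_0$, of quaternionic codimension one.
At each point, $F$ is then an anti-self-dual form on the real four-dimensional space $V/V_0$.
So the average of $(F\wedge F)$ is a non-zero multiple of the volume form of $V/V_0$.
Up to a non-zero constant, this average represents the Pontryagin class $p_1(\mathscr{E})\in H^4(A,\mathbb{Q})$.
Therefore its kernel $V_0$ is rational, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_holonomy}]
By Propositions \ref{prop_abelian} and \ref{prop_parallel}, the algebra $\mathfrak h$ is not abelian, so it has a simple ideal.
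By Proposition \ref{prop_su2}, this ideal has rank at least two.
If $N$ has rank $2r$, then $\mathfrak h\subseteq\mathfrak{sp}(r)$, and hence $r\ge2$.

Finally, holomorphic endomorphisms of a Hermitian--Einstein bundle on a compact K\"ahler manifold are parallel (cf.~\cite[Chapter III, \S1]{Kob87}).
A holomorphic splitting of $N$ into line bundles on a finite \'etale cover would thus be parallel, and $\mathfrak h$ would be abelian.
\end{proof}

The last lemma is a Hodge-theoretic variant of the dimension bound in \cite{SV15}.

\begin{lemma}\label{lem_no_quotient}
Let $X$ be a very general compact irreducible hyperk\"ahler manifold with $b_2(X)\ge7$.
Then no hyperk\"ahler torus $f:A\to X$ has a two-dimensional quotient.
\end{lemma}

\begin{proof}
Let $\dim A=2k$, and assume that $\pi:A\to B$ is a surjective homomorphism onto a two-dimensional complex torus.
Up to a Tate twist, the map
$$\mathrm{Sym}^{2k-1}H^2(X,\mathbb{Q})\longrightarrow H^2(B,\mathbb{Q}),\qquad \alpha^{2k-1}\longmapsto\pi_*f^*\alpha^{2k-1},$$
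is a morphism of Hodge structures.
It is non-zero, since it sends the power of a K\"ahler class to a K\"ahler class.
Its kernel is stable under $\mathrm{SO}(q)$.
The irreducible constituents of the source are spaces of harmonic polynomials of odd degree, and each of them has dimension at least $b_2(X)$.
Hence $6=b_2(B)\ge b_2(X)$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_general}]
Let $A_0\to X$ be a non-constant holomorphic map from a complex torus, and $Y$ the normalization of its image.
The image is trianalytic, so $Y$ is hyperk\"ahler by Theorem \ref{thm_ver}.
The Stein factorization of $A_0\to Y$ consists of a quotient $A_0\to A$ by a subtorus, followed by a finite map $A\to Y$.
The latter is \'etale, since both canonical bundles are trivial.
The induced Ricci-flat K\"ahler metric on $A$ is flat, so $A\to X$ is a hyperk\"ahler torus.

By Lemma \ref{lem_no_quotient}, $A$ has no two-dimensional quotient. In particular, $\dim A\ge4$.
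Now (1) follows from Theorem \ref{thm_holonomy}, and it forces $\dim X\ge8$.
This gives the first part of (2).

If the normalization of a subvariety had infinite fundamental group, a finite \'etale cover of it would have a torus factor of positive dimension (cf.~\cite{Bea83}).
This factor would map non-trivially to $X$. So the second part of (2) follows from the first.
\end{proof}

\begin{remark}
Question \ref{ques_tori} remains open for non-flat normal bundles when $b_2(X)\le6$, and for normal holonomy with a simple factor of rank at least two when $b_2(X)\ge7$.
In the latter range, the smallest case left by Corollary \ref{cor_general} is a four-dimensional torus in an eightfold, with normal holonomy algebra $\mathfrak{sp}(2)$.
For non-abelian holonomy, the harmonic form $\theta$ of Lemma \ref{lem_harmonic} need not be parallel, and Proposition \ref{prop_parallel} does not apply.
\end{remark}

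\end{document}
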